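\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\s}{\mathfrak s}
\newcommand{\head}[1]{\smallskip\noindent\textbf{\textit{#1:}}}

\title{Complexity functions and entropy dimensions of minimal $\Z^d$-SFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\ge2$, we determine the complexity functions of minimal $\Z^d$-SFT up to a dilation and a polynomial factor. They are the functions $2^{g}$ with $g$ computable and non-decreasing and $g(n)/n^{d-1}$ non-increasing. This gives all the possible pairs of lower and upper entropy dimensions. We also determine the polynomial growth types of these subshifts.
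\end{abstract}

\section{Introduction}

The complexity function $N_n(X)$ of a subshift $X$ counts its patterns on a cube of side $n$. For multidimensional subshifts of finite type (SFT), its growth is governed by computability. M.~Hochman and T.~Meyerovitch~\cite{HM} showed this for the entropy, and T.~Meyerovitch~\cite{Mey} for the entropy dimensions, which are the lower and upper limits of $\log\log N_n(X)/\log n$.

S.~Gangloff and M.~Sablik~\cite{GS} studied the effect of minimality. They proved that the entropy dimension of a minimal $\Z^3$-SFT, when it exists, ranges over the $\Delta_2$-computable numbers of $[0,2]$. S.~Gangloff~\cite{Gan} states the corresponding result, with $[0,d-1]$, for every $d\ge2$ (see also~\cite{CPV}), and writes the proof for $d=3$. B.~Durand and A.~Romashchenko~\cite{DR} showed that every effective minimal $\Z^{d-1}$-subshift is simulated by a minimal $\Z^d$-SFT. Their method is the fixed-point construction of~\cite{DRS}, a general form of which was recently applied to the entropy dimensions of sofic shifts~\cite{CGPV}.

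The entropy dimension retains one exponent of the complexity function. Here we describe the function itself. For non-decreasing $F,G:\N^*\to[1,\infty)$, write $F\approx G$ when there is an integer $C\ge1$ such that, for all $n$,
\[F(n)\le Cn^C\,G(Cn)\qquad\text{and}\qquad G(n)\le Cn^C\,F(Cn).\]

\begin{theorem}\label{thm.main}
Let $d\ge2$ and let $F:\N^*\to[1,\infty)$ be non-decreasing. The following are equivalent.
\begin{enumerate}
\item $F(n)\approx N_n(X)$ for some minimal $\Z^d$-SFT $X$.
\item $F(n)\approx N_n(X)$ for some minimal, uniquely ergodic and aperiodic $\Z^d$-SFT $X$.
\item $F\approx2^g$ for some computable non-decreasing $g:\N^*\to(0,\infty)$ such that $g(n)/n^{d-1}$ is non-increasing.
\end{enumerate}
\end{theorem}

For instance, there are minimal SFT with $\log N_n=\Theta(n^\alpha)$ for any computable $\alpha\in(0,d-1]$, and with $\log N_n\sim(\log n)^2$. A counterpart for one-dimensional subshifts, with no finite type condition, is due to B.~Greenfeld, C.~G.~Moreira and E.~Zelmanov~\cite{GMZ1,GMZ2}.

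\begin{corollary}\label{cor.dim}
Let $d\ge2$. The pairs of lower and upper entropy dimensions of minimal $\Z^d$-SFT are the pairs $(\alpha,\beta)$ such that $0\le\alpha\le\beta\le d-1$, $\alpha$ is $\Sigma_2$-computable and $\beta$ is $\Pi_2$-computable. Each is realized by a uniquely ergodic minimal SFT.
\end{corollary}

The statements of~\cite{GS,Gan} are the case $\alpha=\beta$. Without minimality, the upper entropy dimension can be any $\Pi_3$-computable number of $[0,d]$~\cite{Mey}. So minimality also lowers the arithmetical class of this invariant.

The relation $\approx$ identifies all polynomials. The next result distinguishes them by their polynomial growth types, the lower and upper limits of $\log N_n(X)/\log n$. For general SFT these are discussed in~\cite{Mey}, where the values in $(1,2)$ are left open.

\begin{theorem}\label{thm.poly}
Let $d\ge2$. A pair of real numbers $(\alpha,\beta)$ is the pair of lower and upper polynomial growth types of an infinite minimal $\Z^d$-SFT if and only if $2\le\alpha\le\beta$, $\alpha$ is $\Sigma_2$-computable and $\beta$ is $\Pi_2$-computable.
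\end{theorem}

In particular Theorem~\ref{thm.main} is false without the factor $n^C$. We do not obtain a classification up to dilations alone.

Our construction uses self-simulation and the delegation of letters to macro-tiles from~\cite{DRS}, and the slots introduced in~\cite{DR} to obtain minimality. We arrange them so that the whole machinery costs only a polynomial factor, and we prove every property of them that we use. Theorem~\ref{thm.poly} borrows counters with coprime periods from~\cite{GS}, and relies on a theorem of J.~Kari and M.~Szabados~\cite{KS}.

Section~\ref{sec.hier} builds the blocks that carry the complexity, and Section~\ref{sec.obs} proves the necessary conditions. Sections~\ref{sec.real} to~\ref{sec.prop} prove the realization part of Theorem~\ref{thm.main}, and Section~\ref{sec.poly} that of Theorem~\ref{thm.poly}.

\section{Definitions}

\subsection{Subshifts}

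We fix $d\ge2$ and put $D=d-1$. Logarithms are in base $2$, intervals of positions are intervals of integers, and distances are in the sup norm. We write $Q_R=[-R,R]^d$ and $V=Q_1$. A site is written $u=(u',u_d)\in\Z^D\times\Z$, and $u'$ is its \textbf{column}.

A \textbf{subshift} is a closed subset of $\mathcal A^{\Z^d}$, with $\mathcal A$ finite, invariant under the shifts $(\sigma^ux)_v=x_{u+v}$. It is an \textbf{SFT} if it is defined by finitely many forbidden patterns. A non-empty subshift is \textbf{minimal} if all its configurations contain the same patterns, \textbf{uniquely ergodic} if it has only one invariant probability measure, and \textbf{aperiodic} if no configuration has a non-zero period. The number of patterns on $[0,n)^d$ appearing in $X$ is $N_n(X)$. By convention a single point has entropy dimension $0$.

\subsection{Computability notions}

A real function on $\N^*$ is \textbf{computable} if an algorithm approximates its values to any requested precision. A real number is \textbf{$\Sigma_2$-}, \textbf{$\Pi_2$-} or \textbf{$\Delta_2$-computable} if it is respectively the lower limit, the upper limit or the limit of a computable sequence of rationals. A number that is both $\Sigma_2$- and $\Pi_2$-computable is $\Delta_2$-computable~\cite{ZW}.

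\begin{lemma}\label{lem.avg}
Let $0\le\alpha\le\beta\le b$, where $b$ is an integer, $\alpha$ is $\Sigma_2$-computable and $\beta$ is $\Pi_2$-computable. There are rationals $0\le\gamma_t\le b$, computable in time polynomial in $t$, such that both $\frac1j\sum_{t<j}\gamma_t$ and $\frac2{j^2}\sum_{t<j}t\gamma_t$ have lower limit $\alpha$ and upper limit $\beta$.
\end{lemma}

\begin{proof}
Some computable rational sequence $(\rho_i)$ has lower limit $\alpha$ and upper limit $\beta$. For $\alpha=\beta$ this is the result just quoted. Otherwise take a rational $\theta$ with $\alpha<\theta<\beta$, and interleave $\min(\alpha_i,\theta)$ and $\max(\beta_i,\theta)$, where $(\alpha_i)$ and $(\beta_i)$ define $\alpha$ and $\beta$. After truncation, $0\le\rho_i\le b$.

Let $t_0=0$, and let $t_{i+1}$ be $(i+2)t_i$ plus the number of steps used to compute $\rho_{i+1}$. Put $\gamma_t=\rho_i$ for $t_i\le t<t_{i+1}$. To find $\gamma_t$, it suffices to run at most $t+2$ of these computations for $O(t+1)$ steps each. At $j=t_{i+1}$ both averages equal $\rho_i+o(1)$, and all their limit points lie between $\alpha$ and $\beta$.
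\end{proof}

\section{Hierarchies of blocks}\label{sec.hier}

A \textbf{block of order $j$} is an element of $\{0,1\}^{[0,2^j)^D}$. Its \textbf{sub-blocks} are the pieces of its dyadic subdivisions. An \textbf{array} is a $2\times\dots\times2$ arrangement of blocks of the same order. A \textbf{hierarchy} is a sequence of non-empty sets $W_j$ such that $W_0=\{0,1\}$ and $W_{j+1}$ consists of arrays of blocks of $W_j$.

\begin{lemma}\label{lem.hier}
Let $(a_j)$ be a computable unbounded sequence of integers with $a_0=1$ and $a_j\le a_{j+1}\le2^Da_j$. There is a computable hierarchy with the following properties.
\begin{itemize}
\item[(H1)] $|W_j|\le2^{D+2}\,2^{a_j}$ for all $j$.
\item[(H2)] For every $j\ge1$ there is $j'$ such that each block of $W_{j'}$ contains at least $2^{2^Da_{j-1}}$ different patterns of side $2^{j+1}$ at positions in $2^j\Z^D$.
\item[(H3)] For infinitely many $j$ there is $j'$ such that each block of $W_{j'}$ contains every array of blocks of $W_j$ at a position in $2^j\Z^D$.
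\item[(H4)] For every $i$ and $\varepsilon>0$ there is $j\ge i$ such that the frequency vectors of the order $i$ sub-blocks of any two blocks of $W_j$ are $\varepsilon$-close in $\ell^1$.
\end{itemize}
\end{lemma}

\begin{proof}
We proceed by stages, controlling frequencies as in the classical constructions of uniquely ergodic subshifts~\cite{HK}. At the start of stage $s$ the hierarchy is defined up to an order $j=j_s$, and we have a set $G_s\subset W_j$ with
\[a_j/2<\log|G_s|\le a_j,\qquad |W_j|\le2^{a_j+1}.\]
Initially $j_0=0$ and $G_0=W_0$.
\begin{enumerate}
\item \textbf{Growth.} Let $E_0=G_s$. Let $E_{t+1}$ be a set of exactly $\min(2^{a_{j+t+1}},|E_t|^{2^D})$ arrays of blocks of $E_t$, including all the arrays made of copies of a single block. This is possible because that number is at least $|E_t|$. By induction,
\begin{equation}\label{eq.E}
\log|E_t|=\min\bigl(a_{j+t},\,2^{Dt}\log|G_s|\bigr).
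\end{equation}
Hence $\log|E_t|\ge a_{j+t-1}$ for $t\ge1$. Also $\log|E_t|\ge\theta a_{j+t}$, where $\theta=\log|G_s|/a_j>1/2$.

\item \textbf{Catalogue.} Fix $w_0\in W_j$ and $r$ with $2^{a_{j+r}}\ge|W_j|^{2^D}$. For each array of blocks of $W_j$, form the block of order $j+r+1$ that has this array at its centre and $w_0$ elsewhere. Assemble all these blocks, with repetitions, into one block $U_s$ of the least possible order $j+r'$.

The block $U_s$ has at most $2^{D+1}2^{a_{j+t}}$ different sub-blocks of order $j+t$. Indeed, for $t\le r$ such a sub-block consists of copies of $w_0$ except at one corner, which leaves at most $2^D|W_j|$ possibilities. For $t>r$ there are at most $2^D|W_j|^{2^D}$ positions for it.

\item \textbf{Selection.} For $m>r'+s$, overwrite one fixed corner of each block of $E_m$ with $U_s$. Sort the resulting blocks according to the frequencies of their order $j$ sub-blocks, rounded down to multiples of $2^{-s}/|W_j|$. Let $G_{s+1}$ be a largest class. Then $|G_{s+1}|\ge|E_m|/C_s$ with $C_s$ independent of $m$. Since $\theta>1/2$, we can take the first $m$ for which $\log|G_{s+1}|>a_{j+m}/2$.

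Put $j_{s+1}=j+m$ and $W_{j+m}=E_m\cup G_{s+1}$. For $0<t<m$, let $W_{j+t}$ be the set of order $j+t$ sub-blocks of the blocks of $W_{j+m}$.
\end{enumerate}
All the choices can be made computably. A block of $W_{j+t}$ is in $E_t$, or is a block of $E_t$ with its corner overwritten, or is a sub-block of $U_s$. This gives (H1).

In a block of $W_{j_{s+2}}$, the sub-blocks of order $j_{s+1}$ belong to $G_{s+1}$, except for a proportion at most $2^{-s-2}$. So this block contains $U_s$, which gives (H3) for $j=j_s$. Moreover the order $j_s$ frequency vectors of two such blocks are $O(2^{-s})$-close. The same then holds for all lower orders, which gives (H4).

Finally, for $1\le t\le m$, every array of blocks of $E_t$ lies at the centre of an array of blocks of $E_m$, obtained by repeating each of its blocks. So (H2) follows from (H3) for $j_{s+1}$ and from~\eqref{eq.E}.
\end{proof}

\section{Obstruction}\label{sec.obs}

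The first proposition refines the bound $d-1$ on the entropy dimension, which~\cite{GS} credits to P.~Guillon. The first two steps of its proof are known arguments (see~\cite{DR} and~\cite{QT}).

\begin{proposition}\label{prop.obs}
If $X$ is a minimal $\Z^d$-SFT, then $N_n(X)$ is computable, and $N_n(X)\approx2^{g(n)}$ for some $g$ as in point 3 of Theorem~\ref{thm.main}.
\end{proposition}

\begin{proof}
\begin{enumerate}
\item \textbf{Computability.} By compactness, it is semi-decidable that a pattern does not appear in $X$. By minimality, it appears if and only if forbidding it makes the SFT empty, which is also semi-decidable.

\item \textbf{The border determines the pattern.} Let the forbidden patterns have support $[0,r]^d$, with $r\ge1$. Suppose that two patterns $P\ne P'$ of $X$ on a cube agree at all sites within distance $r$ of its complement. Replacing an occurrence of $P$ by $P'$ then keeps a configuration in $X$. Order the sites lexicographically, order patterns by their first difference, and assume $P'<P$. Each replacement inside $Q_R$ decreases the pattern on $Q_R$, so finitely many replacements remove $P$ from $Q_R$. By compactness some configuration of $X$ avoids $P$, which contradicts minimality.

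\item \textbf{Regularization.} For $m\ge n$, the border of a cube of side $m$ is covered by $2dr\lceil m/n\rceil^D$ cubes of side $n$. So $f(n)=1+\log N_n(X)$ satisfies $f(m)\le C(m/n)^Df(n)$ for some integer $C$. Put
\[g(m)=\min_{n\le m}\,(m/n)^Df(n).\]
Then $g$ is computable and $g(m)/m^D$ is non-increasing. We have $g(m+1)=\min\bigl(f(m+1),(1+1/m)^Dg(m)\bigr)\ge g(m)$. Finally $g(m)\le f(m)\le g(Cm)$, as one sees by separating the terms $n\le m$ and $n>m$ in $g(Cm)$.\qedhere
\end{enumerate}
\end{proof}

For Theorem~\ref{thm.poly} we need a lower bound. The group ring of $\Z^d$ over $\Z$ acts by shifts on bounded integer configurations. Write $\partial_t=\sigma^t-1$. We use the following result of~\cite[Section 3]{KS}: if such a configuration is annihilated by a non-zero element with support $E$, and $v_0\in E$, then for some $r\ge1$ it is annihilated by $\prod_{v\in E\setminus\{v_0\}}\partial_{r(v-v_0)}$. For $d=2$ the next statement follows from the known partial results on Nivat's conjecture, such as those of~\cite{KS}.

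\begin{proposition}\label{prop.quad}
If a non-empty $\Z^d$-SFT $X$ has no finite orbit, then $\liminf N_n(X)/n^2>0$.
\end{proposition}

\begin{proof}
Suppose not. Identify the symbols with positive integers and fix $x\in X$. Let $u,v\in\Z^d$ be independent. For some $m$, the configuration $x$ has fewer than $m^2$ patterns on $\{iu+jv:0\le i,j<m\}$, and these satisfy a common non-trivial integer linear relation. By the quoted result, $\partial_{t_1}\cdots\partial_{t_k}x=0$ for some non-zero $t_i\in\Z u+\Z v$.

For a subgroup $\Lambda$, let $I_\Lambda$ be the ideal generated by the $\partial_t$ with $t\in\Lambda$. We claim that
\[I_{\Lambda_1}\cdots I_{\Lambda_s}\,x=0\]
for some subgroups of rank at least $d-1$. Start from $I_{\{0\}}x=0$. If a factor $I_\Lambda$ has $\Lambda$ of smaller rank, choose $\Z u+\Z v$ meeting $\Lambda$ trivially, and replace $I_\Lambda$ by $\prod_iI_{\Lambda+\Z t_i}\subset I_\Lambda+(\partial_{t_1}\cdots\partial_{t_k})$. The ranks increase, so the process stops.

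Take $s$ minimal. If $s=1$, the points of $X$ fixed by some subgroup of rank $d-1$ form a non-empty one-dimensional SFT, which gives a finite orbit. So $s\ge2$. For bounded $y$, the equality $\partial_t^2y=0$ implies $\partial_ty=0$, so $I_{\Lambda_i}I_{\Lambda_j}$ can be replaced by $I_{\Lambda_i\cap\Lambda_j}$. Hence, in any family of minimal length, the $\Lambda_i$ have rank exactly $d-1$ and span different hyperplanes.

The module $I_{\Lambda_2}\cdots I_{\Lambda_s}x$ is finitely generated and its elements are fixed by $\Lambda_1$. One of them, $y_1$, has an infinite orbit, since otherwise $\Lambda_1$ could be replaced by a subgroup of rank $d$. Define $y_2$ symmetrically. Take $v_1\in\Lambda_2$ outside the span of $\Lambda_1$, and $v_2\in\Lambda_1$ outside the span of $\Lambda_2$. Then
\[\sigma^{iv_1+jv_2}(y_1,y_2)=(\sigma^{iv_1}y_1,\sigma^{jv_2}y_2).\]
The restrictions of the $\sigma^{iv_1}y_1$ to a fundamental domain of $\Lambda_1+\Z v_1$ form a non-periodic bi-infinite word. By the Morse--Hedlund theorem it has at least $m$ factors of each length $m$, and likewise for $y_2$. So $(y_1,y_2)$ has at least $m^2$ patterns on a cube of side $O(m)$. This pair is the image of $x$ by a local map, so the same holds for $x$, a contradiction.
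\end{proof}

\section{Realization}\label{sec.real}

Theorem~\ref{thm.main} follows from Proposition~\ref{prop.obs} and the next statement.

\begin{theorem}\label{thm.real}
Let $g$ be as in point 3 of Theorem~\ref{thm.main}. There are a minimal, uniquely ergodic and aperiodic $\Z^d$-SFT $X$ and an integer $C$ such that, for all $n$,
\[2^{g(n)}\le N_{Cn}(X)\qquad\text{and}\qquad N_n(X)\le Cn^C\,2^{g(Cn)}.\]
\end{theorem}

\subsection{Choice of the hierarchy}

Compute integers $b_j$ with $0\le b_j-2j-2^{-D}g(2^j)\le2$. They are positive and non-decreasing. Put $a_0=1$ and $a_{j+1}=\min(2^Da_j,b_{j+1})$. By induction, $j+1\le a_j\le b_j$ and $a_j\ge\min(2^{Dj},2^{-D}g(2^j))$. So Lemma~\ref{lem.hier} applies, and we fix the hierarchy $(W_j)$ that it provides. If $c_0\ge0$ is an integer with $2^{Dc_0}\ge g(1)$, then for $j\ge c_0$,
\begin{equation}\label{eq.a}
g(2^{j-c_0})\le2^Da_j\le g(2^j)+2^{D+1}(j+1).
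\end{equation}

\subsection{Outline of the construction}

A configuration carries a \textbf{payload} $y\in\{0,1\}^{\Z^D}$, copied along the direction $e_d$. We want to force $y$ to be tiled by blocks of $W_j$ for every $j$. We use a sequence of levels, in which a large cube of one level codes a symbol of the next level and contains a machine that checks the rules of that level. There are three difficulties.
\begin{enumerate}
\item \textbf{Reading the payload.} A symbol makes a claim about at most one bit of $y$. The cube that codes it checks this claim, and tests a very small block of $y$ around this bit against the hierarchy.
\item \textbf{Keeping the complexity low.} The scale of each level is a fixed power of the previous one. Apart from the payload, a pattern of side $n$ then depends on $O(\log n)$ bits.
\item \textbf{Minimality.} Computations take place in a set that is thin in every column. So there is room to display every possible fragment of computation in a slot located in the same columns. The content of a slot adapts to the payload, so slots impose no constraint on it.
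\end{enumerate}

\section{Details of the construction}\label{sec.details}

A level depends on integers $\lambda,\ell\ge1$ and on a deterministic one-tape Turing machine $\M$ with input alphabet $\{0,1\}\times\{0,1\}^V\times\{0,1,\bot\}$. Put
\[L=2^\ell,\quad H=L^\lambda,\quad B=H^2,\quad h_0=D\log B,\quad h_1=h_0+16L^D,\quad \ell^+=(2\lambda+1)\ell.\]
A superscript $+$ refers to the level $\ell^+$, with the same $\M$ and $\lambda$. Thus $L^+=LB$. Let $\pi$ be a self-delimiting binary word listing the full transition table of $\M$, then $\lambda$ and $\ell$ in unary.

A \textbf{plain symbol} is a pair $(p,s)$ formed by an address $p$ and a \textbf{state} $s=(\mathsf r,\mathsf t,\mathsf z,\mathsf f,\mathsf b,\mathsf m)$. The set $S$ of states depends only on $d$ and $\M$. Each component has a default value, and $0$ denotes the state made of these values. The symbols of the level will be coded by binary words of length $\mu=d\log B+\lceil\log|S|\rceil+9^d$. We assume
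\begin{equation}\label{eq.H}
H\ge\max\bigl(h_1,\ \mu^+,\ |\pi|,\ 24\cdot16^d\,|S|^{7^d}\bigr).
\end{equation}
The next four subsections define an SFT $Z_\ell$ on plain symbols. Each of these \textbf{plain rules} involves one site or two sites at distance $1$.

\subsection{Address layer}

\head{Symbols} Addresses $p\in(\Z/B\Z)^d$, identified with $[0,B)^d$. We call $p_d$ the \textbf{height}.

\head{Local rules} If $u$ has address $p$, then $u+v$ has address $p+v$ for all $v\in V$. The \textbf{slab} is the set of addresses with $p_d<H$, and the \textbf{band} is the set of those with $(p_d-p_1)\bmod B<H$. The component $\mathsf t$ has its default value outside the band, and so do the other components outside the slab.

\head{Global behavior} A configuration is cut into cubes of side $B$, called \textbf{macro-tiles}. It is \textbf{aligned} if the origin has address $0$, and macro-tile $n$ is then $Bn+[0,B)^d$. We write $\Omega$ for the union of the slab and the band, and also for the set of sites with these addresses.

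\subsection{Register layer}

\head{Symbols} Two vectors $\mathsf r,\mathsf t\in\{0,1\}^V$.

\head{Local rules} Put $\delta=e_1+e_d$. The equalities below are required whenever their indices belong to $V$.
\begin{itemize}
\item In the slab, $\mathsf r=0$ at heights $\ge\mu^+$. For $i\le D$, we require $\mathsf r(u+e_i)=\mathsf r(u)$ if $p_i\ne B-1$, and $\mathsf r_v(u+e_i)=\mathsf r_{v+e_i}(u)$ if $p_i=B-1$.
\item In the band, $\mathsf t=\mathsf r$ if $p_1=0$. We require $\mathsf t(u+\delta)=\mathsf t(u)$ if $p_1\ne B-1$, and $\mathsf r_v(u+\delta)=\mathsf t_{v+\delta}(u)$ if $p_1=B-1$.
\end{itemize}

\head{Global behavior} All the columns of macro-tile $n$ carry the same words $\mathsf r_v[n]$ of length $\mu^+$. The rules say that $\mathsf r_v[n+e]=\mathsf r_{v+e}[n]$ for $e\in\{e_1,\dots,e_D,\delta\}$. These steps make $V$ a connected graph, so this is equivalent to
\begin{equation}\label{eq.reg}
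\mathsf r_v[n]=\mathsf r_0[n+v]\qquad(n\in\Z^d,\ v\in V).
\end{equation}

\subsection{Probe layer}

\head{Symbols} A query $\mathsf z\in\{0,1,\bot\}$, a flag $\mathsf f\in\{0,1\}$ and a bit $\mathsf b\in\{0,1\}$.

\head{Local rules} Cut $[h_0,h_1)$ into intervals $I_c$ of length $16$, indexed by $c\in[0,L)^D$ in lexicographic order. In the slab we require the following.
\begin{itemize}
\item $\mathsf z=\bot$ at heights $\ge h_1$, and $\mathsf z(u+e_i)=\mathsf z(u)$ if $i\le D$ and $p_i\ne B-1$.
\item In each column, $\mathsf b$ is constant on each $I_c$ and is $0$ at the other heights.
\item $\mathsf f=1$ at height $0$. If $u$ has height $h<h_0$ and $\mathsf z(u)$ differs from digit $h$ of the $h_0$-digit binary code of $p'$, then $\mathsf f(u+e_d)=0$. At all other sites of height less than $H-1$, we have $\mathsf f(u+e_d)=\mathsf f(u)$.
\item At heights $\ge h_0$, if $\mathsf f=1$ and $\mathsf z\ne\bot$, then $\mathsf z=\mathsf b$.
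\end{itemize}

\head{Global behavior} Each macro-tile has one query word. Its first $h_0$ letters name a column of the macro-tile. Its other letters, when different from $\bot$, agree with the bits $\mathsf b$ of that column.

A plain symbol whose height is in $I_c$ makes the \textbf{claim} $(c,\mathsf b)$, with \textbf{target} $c$. Other plain symbols make no claim. A symbol without a claim has target $0$. A claim $(c,b)$ made at a site $u$ is \textbf{true} for the payload $y$ if $y(Lu'+c)=b$.

\subsection{Machine layer}

\head{Symbols} The component $\mathsf m$ holds a tape cell of $\M$, with the internal state if the head is there, together with copies of the two neighbouring cells.

\head{Local rules} In the slab, the height is the position on the tape and $p_1$ is the time. The copies agree with the sites above and below, and are blank beyond the ends of the slab. When $p_1=0$, the cell at height $h$ contains $(\pi_h,\mathsf r,\mathsf z)$, where $\pi$ is padded with zeros, and the head is at height $0$ in the initial state. When $p_1\ne B-1$, the cell at $u+e_1$ results from $\mathsf m(u)$ by one step of $\M$; a halted machine stays unchanged. The \textbf{acceptance rule} forbids the rejecting state when $p_1=B-1$.

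\head{Global behavior} If $\M$ halts in fewer than $H-1$ steps without moving left of its first cell, these rules say that it accepts the input formed by $\pi$, the registers and the query.

\subsection{Slots}

Call a plain pattern on $Q_3$ \textbf{rigid} if it obeys the plain rules, and no other pattern obeying them agrees with it on $Q_3\setminus Q_2$.

\begin{lemma}\label{lem.rigid}
Every pattern on $Q_3$ that appears in $Z_\ell$ is rigid.
\end{lemma}

\begin{proof}
Otherwise, exchanging the two patterns gives two configurations of $Z_\ell$ that differ only inside a cube of side $5$. They have the same addresses. Each of $\mathsf r,\mathsf t,\mathsf z,\mathsf b$, where it is not fixed by the address, is constant on segments of length at least $16$, so these components agree. They determine $\mathsf f$ and $\mathsf m$.
\end{proof}

\head{Localization} A \textbf{slot} is a tuple
\[\s=(q',\epsilon,h,\tau)\in[0,B)^D\times\{0,1\}\times[-H,2H)\times S^{Q_3}.\]
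Its \textbf{model} is the address $q=(q',h+\epsilon q_1)$. Every address within distance $3$ of $\Omega$ has this form. Let $\nu<6H\cdot16^D|S|^{7^d}$ be the lexicographic rank of $(q'\bmod16,\epsilon,h,\tau)$. The \textbf{centre} of the slot is the address
\[q^*=(q',\,5B/8+16\nu)\ \text{ if }q_1<B/2,\qquad q^*=(q',\,B/8+16\nu)\ \text{ otherwise}.\]
By~\eqref{eq.H}, $16\nu<B/4$. So $q^*_d$ and $(q^*_d-q_1)\bmod B$ both lie in $[B/8,7B/8]$, and every centre is at distance at least $16$ from every model, hence from $\Omega$. The centres of two different slots are also at distance at least $16$. Indeed their heights are multiples of $16$, and if the heights are equal, the columns are different and congruent modulo $16$.

\head{Symbols} Let $J$ be the set of $i\in Q_3$ such that $q+i$ has height in $[h_0,h_1)$. For $\omega\in\{0,1\}^J$, let $P_{\s,\omega}$ be the pattern $i\mapsto(q+i,\tau_i)$ in which the bit $\mathsf b$ at each $i\in J$ is replaced by $\omega_i$. Define the \textbf{picture} $\Pi_{\s,\omega}$ on $Q_5$ by
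\[\Pi_{\s,\omega}(i)=\begin{cases}
(q^*+i,0)&\text{if }i\notin Q_4,\\
P_{\s,\omega}(i)&\text{if }i\in Q_3\text{ and }P_{\s,\omega}\text{ is rigid},\\
[\s,\omega,i]&\text{otherwise.}
\end{cases}\]
Here $[\s,\omega,i]$ is a new, \textbf{marked} symbol. It makes the same claim as $P_{\s,\omega}(i)$ if $i\in J$, and no claim otherwise. Thus, given a slot, a site and a payload, \emph{exactly one picture of this slot, placed at this site, has all its claims true}.

The alphabet $A_\ell$ consists of the marked symbols occurring in pictures and of the plain symbols whose address is not a centre. A symbol is coded on $\mu$ bits by its kind, followed by $(p,s)$ or by $(q^*,\omega,i)$.

\head{Local rules} They define an SFT $X_\ell$. For $v\in V$, a pair of plain symbols at $u$ and $u+v$ is allowed if the plain rules allow it; the case $v=0$ covers the rules on one site. A pair containing a marked symbol is allowed if it occurs, in the same relative position, in a picture.

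\head{Global behavior}
\begin{lemma}\label{lem.slots}
The configurations of $X_\ell$ are those obtained from a configuration of $Z_\ell$ by pasting, around each site whose address is the centre of a slot, a picture of this slot. The configuration of $Z_\ell$ and the pictures are uniquely determined.
\end{lemma}

\begin{proof}
The pasted pictures are disjoint, and their outer layers agree with the original configuration. Every adjacent pair is therefore unchanged or lies in a picture, and all the pairs in a picture are allowed. So pasting creates no violation of the rules.

Conversely let $x\in X_\ell$, with $x_u=[\s,\omega,i]$, and put $o=u-i$. A marked symbol determines its neighbours, and the marked sites of a picture form a connected set because $d\ge2$. Hence $x$ agrees with $\Pi_{\s,\omega}$ on $o+Q_5$, except possibly on $o+Q_2$ in the rigid case. In that case, a marked symbol in $o+Q_2$ would belong to a connected set of marked sites of diameter $8$, which would cross the plain layer $o+(Q_3\setminus Q_2)$. So there is none, and rigidity gives agreement on all of $o+Q_5$.

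Call $o+Q_4$ the \textbf{core} of this picture. A core that meets $o+Q_5$ has a vertex in $o+Q_5$. This vertex is marked and determines the position of its picture, so the two cores coincide. Now replace each core by the pattern $i\mapsto(q^*+i,0)$. Every adjacent pair is then an unchanged plain pair or lies in some $o+Q_5$, so the result is in $Z_\ell$. A site whose new address is a centre must lie in a core, by the definition of $A_\ell$. It is the middle of that core, since centres are $16$ apart. Uniqueness holds because the marked symbols identify the pictures.
\end{proof}

From now on, the addresses, the macro-tiles and the set $\Omega$ of a configuration of $X_\ell$ are those of the underlying configuration of $Z_\ell$.

\subsection{Choice of the machine}

The parameters are read from $\pi$. In time polynomial in $|\pi|$, one can decide whether a word codes a symbol of $A_{\ell^+}$, compute its claim, and decide whether a pair is allowed in $X_{\ell^+}$. Indeed, this requires arithmetic on numbers with $O(\lambda^2\ell+\log|S|)$ digits, lookups in $\pi^+$ and in the table of $\M$, and rigidity tests, each of which examines $|S|^{5^d}$ fillings. The size of $S$ is polynomial in $|\pi|$. Note that $\M$ is never run.

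Fix an algorithm listing $W_0,W_1,\dots$ Let $\psi(\ell)$ be the largest $j$ such that $2^{jD}\le\ell$ and $W_j$ is output within $\ell$ steps, or $0$ if there is none. Then $\psi(\ell)\le\ell$ and $\psi(\ell)\to\infty$.

Let $\V$ be a machine which reads $\pi$, words $\mathsf r_v$ of length $\mu^+$ and a word $\mathsf z$ of length $h_1$, and accepts if and only if the following hold.
\begin{itemize}
\item[(V1)] Each $\mathsf r_v$ codes a symbol $x^+_v\in A_{\ell^+}$, and the pair $(x^+_0,x^+_v)$ is allowed at $0$ and $v$.
\item[(V2)] Write the target of $x^+_0$ as $L\kappa+c$, with $\kappa\in[0,B)^D$ and $c\in[0,L)^D$. Let $E$ be the dyadic cube of side $2^{\psi(\ell)}$ containing $c$. Then $\mathsf z$ starts with the code of $\kappa$, equals a constant bit $w(e)$ on $I_e$ for each $e\in E$, and equals $\bot$ elsewhere.
\item[(V3)] The block $w$, called the \textbf{sample}, is in $W_{\psi(\ell)}$. If $x^+_0$ makes a claim, the claimed bit is $w(c)$.
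\end{itemize}
We take $\V$ never moving left of its first cell and halting within $(|\pi|+L)^{c_1}$ steps, where $c_1$ is an integer independent of $\M$, $\lambda$ and $\ell$.

Now set $\M=\V$, then $\lambda=\max(c_1,D)+1$. Finally choose $\ell_0$ such that, for all $\ell\ge\ell_0$, condition~\eqref{eq.H} holds and $\V$ halts in fewer than $H-1$ steps. Only these levels are used below.

Let $\widehat X_\ell$ be the set of pairs $(x,y)\in X_\ell\times\{0,1\}^{\Z^D}$ in which all claims are true. We view such a pair as the configuration whose symbol at $u$ consists of $x_u$ and of the \textbf{column block} $y|_{Lu'+[0,L)^D}$. This makes $\widehat X_\ell$ an SFT. The subshift of Theorem~\ref{thm.real} is $X=\widehat X_{\ell_0}$.

\section{Properties of the subshift $X$}\label{sec.prop}

\subsection{Passing from one level to the next}

For arbitrary $x^+\in A_{\ell^+}^{\Z^d}$ and $y\in\{0,1\}^{\Z^D}$, we define an aligned configuration $\Phi(x^+,y)=(x,y)$ of level $\ell$. In macro-tile $n$, the register $\mathsf r_v$ is the code of $x^+_{n+v}$. The query is the word of (V2) for the symbol $x^+_n$, with the sample
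\begin{equation}\label{eq.sample}
w(e)=y(L^+n'+L\kappa+e).
\end{equation}
The bits $\mathsf b$ are those that make the claims true, and $\mathsf t,\mathsf f,\mathsf m$ are filled in by their rules. At each centre we paste the picture whose claims are true.

The map $\Phi$ is injective and $\Phi\circ\sigma^n=\sigma^{Bn}\circ\Phi$. The band in macro-tile $n$ carries the registers of macro-tiles $n$ and $n-e_d$. Hence, for a site $u$ of macro-tile $n$:
\begin{itemize}
\item[(L1)] $x_u$ is determined by $u\bmod B$, the restriction of $x^+$ to $n+Q_2$, the sample of macro-tile $n$, and the column blocks within distance $7$ of $u'$. In particular, the symbol of $\Phi(\xi)$ at $u$ is determined by $u\bmod B$ and $\xi|_{n+Q_2}$.
\item[(L2)] If $u\notin\Omega$, then $x_u$ is determined by $u\bmod B$ and these column blocks alone.
\end{itemize}

Call a configuration \textbf{correct at $u$} if the claim at $u$, if any, is true and the pairs at $u$ and $u+v$ are allowed for all $v\in V$. In $\Phi(x^+,y)$ all claims are true, and only the acceptance rule can fail. So $\Phi(x^+,y)$ is always correct at the origin. Moreover, by (V1) to (V3):
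\begin{itemize}
\item[(L3)] If the dyadic blocks of order $\psi(\ell)$ of $y$ are in $W_{\psi(\ell)}$, and $(x^+,y)$ is correct at $n$, then $\Phi(x^+,y)$ is correct at every site of macro-tile $n$.
\end{itemize}

Let $Y_\ell$ be the set of payloads which, for every $j\ge\ell$, are tiled by blocks of $W_j$ along some grid $o+2^j\Z^D$ with $o\in L\Z^D$.

\begin{proposition}\label{prop.code}
The aligned elements of $\widehat X_\ell$ are exactly the elements of $\Phi(\widehat X_{\ell^+})$. The payload of any element of $\widehat X_\ell$ is in $Y_\ell$.
\end{proposition}

\begin{proof}
Let $(x,y)\in\widehat X_\ell$ be aligned. By Lemma~\ref{lem.slots}, the machine accepts in every macro-tile. By~\eqref{eq.reg} and (V1), the words $\mathsf r_0[n]$ code a configuration $x^+\in X_{\ell^+}$. By (V2), the probe rules and the truth of the claims of $x$, the samples satisfy~\eqref{eq.sample}. By (V3), the claims of $x^+$ are then true. So $(x^+,y)\in\widehat X_{\ell^+}$ and $(x,y)=\Phi(x^+,y)$.

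By Lemma~\ref{lem.slots} at level $\ell^+$, every target in $[0,L^+)^D$ occurs in every column of $x^+$. So every dyadic block of order $\psi(\ell)$ of $y$ is a sample, and belongs to $W_{\psi(\ell)}$. We can align $(x^+,y)$ and repeat this argument indefinitely. Each alignment translates $y$ by a vector of $L\Z^D$, and $\psi$ tends to infinity. This proves the second statement.

Finally, if $(x^+,y)\in\widehat X_{\ell^+}$, then $y\in Y_{\ell^+}$, so its dyadic blocks of order $\ell^+$ are in $W_{\ell^+}$. By (L3), $\Phi(x^+,y)\in\widehat X_\ell$.
\end{proof}

Put $\ell_{k+1}=\ell_k^+$, write $L_k,B_k,\Phi_k$ for the objects of level $\ell_k$, and let $M_k=B_0\cdots B_{k-1}=L_k/L_0$.

The subshift $X$ is \textbf{non-empty}. Indeed, let $y$ be the periodic repetition of a block of $W_{\ell_k}$, and let $x^+$ be arbitrary over $A_{\ell_{k+1}}$. Then $\Phi_k(x^+,y)$ is correct at the origin. By (L3), $\Phi_0\cdots\Phi_k(x^+,y)$ is correct on $[0,M_k)^d$, and we conclude by compactness.

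By Proposition~\ref{prop.code}, each $\xi_0\in X$ has a unique decomposition
\[\xi_k=\sigma^{p_k}\Phi_k(\xi_{k+1}),\qquad \xi_k\in\widehat X_{\ell_k},\quad p_k\in[0,B_k)^d\qquad(k\ge0).\]
A period of $\xi_0$ is $M_k$ times a period of $\xi_k$ for every $k$, so $X$ is \textbf{aperiodic}.

Given $R_0\ge1$, put $R_{k+1}=\lceil R_k/B_k\rceil+2$. By induction $R_k\le R_0/M_k+4$, and so $R_k=3$ for all large $k$. By (L1),
\begin{equation}\label{eq.det}
\xi_0|_{Q_{R_0}}\text{ is determined by }p_0,\dots,p_{k-1}\text{ and }\xi_k|_{Q_{R_k}}.
\end{equation}

\subsection{Computation of the complexity}

\paragraph{Upper bound.} Take $R_0=n$ and $k$ such that $M_k\le n<M_{k+1}$. Then $R_{k+1}\le5$. By~\eqref{eq.det} and (L1), the pattern $\xi_0|_{Q_n}$ is determined by:
\begin{enumerate}
\item the vectors $p_0,\dots,p_k$, the symbols of $A_{\ell_{k+1}}$ written in $\xi_{k+1}$ on $Q_5$, and the samples of the corresponding macro-tiles;
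\item the column blocks of $\xi_k$ within distance $R_k+7$ of the origin.
\end{enumerate}
A sample has at most $\ell_k$ bits, so the first data take at most $M_{k+1}^d\,(|A_{\ell_{k+1}}|\,L_k)^{11^d}$ values. This is bounded by a fixed power of $L_k$, and $L_k\le L_0n$.

The second data form a pattern of the payload of side at most $(2n/M_k+23)L_k\le25L_0n$. Let $2^j$ be the least power of $2$ that is at least $25L_0n$. The pattern lies in an array of blocks of $W_j$, so it takes at most $2^{jD}|W_j|^{2^D}$ values. With (H1) and~\eqref{eq.a}, we get $N_n(X)\le Cn^C2^{g(Cn)}$.

\paragraph{Lower bound.} Let $j\ge\ell_0$ and $j>c_0$. A pattern of the payload of side $2^{j+1}$, at a position in $L_0\Z^D$, is read in a pattern of $X$ of side at most $2^{j+1}$. Proposition~\ref{prop.code}, (H2) and~\eqref{eq.a} give
\[\log N_{2^{j+1}}(X)\ge2^Da_{j-1}\ge g(2^{j-1-c_0}).\]
By monotonicity, $2^{g(n)}\le N_{Cn}(X)$ for some $C$.

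\subsection{Minimality}

\begin{lemma}\label{lem.copy}
In a configuration of $\widehat X_\ell$, every pattern on $Q_3$ that appears has an occurrence disjoint from $\Omega$.
\end{lemma}

\begin{proof}
Suppose that $u+Q_3$ meets $\Omega$. It then meets no core, so it carries a plain pattern $P$, which is rigid by Lemma~\ref{lem.rigid}. Take a slot $\s$ whose model is the address of $u$ and whose component $\tau$ lists the states of $P$. Some site $u^*$ in the column of $u$ has the centre of $\s$ as its address.

The cubes $u+Q_3$ and $u^*+Q_3$ have the same column blocks, and the claims in both are true. So the picture at $u^*$ is $\Pi_{\s,\omega}$, where $\omega$ lists the bits claimed in $P$. Then $P_{\s,\omega}=P$, and the two cubes carry the same pattern.
\end{proof}

We first show that any two elements $(x,y)$ and $(\tilde x,\tilde y)$ of $\widehat X_\ell$ contain the same patterns on $Q_3$. We may assume that they are aligned, so that $y,\tilde y\in Y_{\ell^+}$. Consider the pattern of $(x,y)$ on $u+Q_3$. By Lemma~\ref{lem.copy}, we may assume that this cube avoids $\Omega$. By (L2), the pattern is then determined by $u\bmod B$ and the column blocks within distance $10$ of $u'$.

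For a large $j$ as in (H3), these blocks lie in an array of blocks of $W_j$ which occurs in $y$ at a position in $L^+\Z^D$. By (H3), this array also occurs in $\tilde y$ at a position in $L^+\Z^D$. So the same column blocks surround some site $\tilde u\equiv u\pmod B$ in $(\tilde x,\tilde y)$, and the pattern appears there.

Now let $\xi_0,\eta_0\in X$ and $R_0\ge1$, and take $k$ with $R_k=3$. Some translate $\sigma^n\eta_k$ agrees with $\xi_k$ on $Q_3$. With the vectors $p_i$ of $\xi_0$, the configuration
\[\sigma^{p_0}\Phi_0\cdots\sigma^{p_{k-1}}\Phi_{k-1}(\sigma^n\eta_k)\]
is a translate of $\eta_0$, and by~\eqref{eq.det} it agrees with $\xi_0$ on $Q_{R_0}$. Hence $X$ is minimal.

\subsection{Unique ergodicity}

Let $P$ be a pattern on $Q_{R_0}$, and take $k$ with $R_k=3$. Let $\varepsilon_k$ be the proportion of the addresses of level $\ell_k$ within distance $10$ of $\Omega$ or of the boundary of $[0,B_k)^d$. Then $\varepsilon_k\to0$. If $p_k$ is not such an address, (L2) and~\eqref{eq.det} show that $\xi_0|_{Q_{R_0}}$ is determined by $p_0,\dots,p_k$ and the column block of $\xi_{k+1}$ at the origin.

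So there is a function $\varphi$ on $W_{\ell_{k+1}}$, with values between $0$ and $1$, with the following property. In any cube of side $M_{k+1}$ coding a site of level $\ell_{k+1}$ with column block $w$, the proportion of the sites at which $P$ appears is within $\varepsilon_k$ of $\varphi(w)$.

By (H4), for some $j$, the averages of $\varphi$ over the sub-blocks of any two blocks of $W_j$ differ by at most $\varepsilon_k$. Every configuration of $X$ is therefore tiled by cubes of side $2^j/L_0$ in which the frequency of $P$ lies in one fixed interval of length $3\varepsilon_k$. Every invariant measure gives $P$ a mass in this interval. Letting $k\to\infty$ proves unique ergodicity, and completes the proof of Theorems~\ref{thm.real} and~\ref{thm.main}.

\subsection{Entropy dimensions}

\begin{proof}[Proof of Corollary~\ref{cor.dim}]
The conditions are necessary because, by Proposition~\ref{prop.obs}, $\log N_n(X)$ is computable and is $O(n^D)$. Conversely, take $(\gamma_t)$ from Lemma~\ref{lem.avg} with $b=D$, and put
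\[g(n)=2^{\gamma_0+\dots+\gamma_{j-1}}\,(n/2^j)^{\gamma_j}\qquad\text{for }2^j\le n\le2^{j+1}.\]
This function satisfies point 3 of Theorem~\ref{thm.main}, and $\log g(n)/\log n$ has lower limit $\alpha$ and upper limit $\beta$. For the SFT of Theorem~\ref{thm.real} and large $n$, the number $\log N_n(X)$ lies between positive constant multiples of $g(n)$ and of $g(n)\log n$. So its entropy dimensions are $\alpha$ and $\beta$.
\end{proof}

\section{Polynomial growth types}\label{sec.poly}

We prove Theorem~\ref{thm.poly}. Its conditions are necessary by Propositions~\ref{prop.obs} and~\ref{prop.quad}. For the converse we may take $d=2$, since copying a configuration along additional directions preserves minimality, finite type and $N_n$.

Apply Lemma~\ref{lem.avg} to $(\alpha-2,\beta-2)$. Let $T_\ell$ be the least power of the $\ell$th odd prime that is at least $4^{\lceil\ell\gamma_\ell\rceil}$. These numbers are odd, pairwise coprime and computable in time polynomial in $\ell$, and $\log T_\ell=2\ell\gamma_\ell+O(\log\ell)$.

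\paragraph{Construction.} In Section~\ref{sec.details}, take now $H=2^\ell$, $B=H^2$ and $\ell^+=\ell+1$. Remove $\lambda$, the payload and the probe layer. There are then no claims, and each slot has a single picture. Let $\widetilde X_\ell$ be the product of $X_\ell$ with a \textbf{counter}, namely the finite orbit of the configuration $u\mapsto u_1\bmod T_\ell$. The registers hold codes of symbols of $\widetilde X_{\ell+1}$, lengthened by $\lceil\log T_{\ell+1}\rceil$ bits for the counter. The machine $\V$ checks only (V1), for the rules of $\widetilde X_{\ell+1}$.

This takes time polynomial in $|\pi|$. So, for $\M=\V$ and $\ell$ at least some $\ell_0$, the machine halts in fewer than $H-1$ steps, and~\eqref{eq.H} holds without the term $h_1$. The remaining layers require nothing else of the parameters. The proofs above, with the payload omitted, give Lemmas~\ref{lem.rigid}, \ref{lem.slots} and~\ref{lem.copy} for the new $Z_\ell$ and $X_\ell$. They also show that $X_\ell$ is non-empty and that its aligned elements form the set $\Phi(\widetilde X_{\ell+1})$.

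Let $X=\widetilde X_{\ell_0}$ and $\ell_k=\ell_0+k$. Each $\xi_0\in X$ decomposes uniquely: $\xi_k$ consists of $\sigma^{p_k}\Phi_k(\xi_{k+1})$ and of a counter with value $\theta_k$ at the origin. Every choice of $(p_i,\theta_i)_{i<k}$ occurs. Statement~\eqref{eq.det} holds once $\theta_0,\dots,\theta_{k-1}$ are added to its data.

\paragraph{Minimality.} For large $k$, a given pattern of $X$ is determined by $p_0,\dots,p_{k-1}$, by $\theta_0,\dots,\theta_k$, and by a pattern $P$ of $X_{\ell_k}$ on $Q_3$. Outside $\Omega$, the symbols of $X_{\ell_k}$ now depend only on the address. By Lemma~\ref{lem.copy}, $P$ therefore appears along a whole coset of $B_k\Z^2$ in every configuration of $X_{\ell_k}$.

Any configuration of $X$ can thus be translated so that it has the required $p_i$ and this coset contains the origin. A further translation by $mM_{k+1}e_1$ preserves these properties, and adds $mB_i\cdots B_k$ to $\theta_i$ for each $i\le k$. The $B_i$ are powers of $2$, so by the Chinese remainder theorem some $m$ gives the required $\theta_i$.

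\paragraph{Complexity.} Let $M_k\le n<M_{k+1}$, with $k\ge1$. A pattern of side $n$ is determined by $(p_i,\theta_i)_{i\le k}$ and by $\xi_{k+1}|_{Q_5}$, which takes $2^{O(k)}$ values.

Conversely, $(p_i,\theta_i)$ can be read from $\xi_i|_{Q_4}$. Indeed, a marked symbol there gives the address of the origin, and if there is none the origin lies in no core. Moreover $\xi_{i+1}|_{Q_R}$ can be read from the registers in $\xi_i|_{Q_{(R+1)B_i}}$. So $(p_i,\theta_i)_{i<k}$ can be read from $\xi_0|_{Q_{6M_{k-1}}}$, whose side is at most $n$. Hence
\[M_k^2\prod_{i<k}T_{\ell_i}\ \le\ N_n(X)\ \le\ 2^{O(k)}M_{k+1}^2\prod_{i\le k}T_{\ell_i}.\]
Since $\log M_k=k^2+O(k)$, we obtain
\[\frac{\log N_n(X)}{\log n}=2+\frac2{k^2}\sum_{t<k}t\gamma_t+o(1).\]
The lower and upper limits are $\alpha$ and $\beta$, which proves Theorem~\ref{thm.poly}.

\begin{thebibliography}{99}
\bibitem{CGPV} A.~Callard, P.~Guillon, L.~Paviet Salomon, P.~Vanier. Pimp my fixpoint: sofic realization of multidimensional substitution-based shift spaces. arXiv:2609.28207, 2026.
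\bibitem{CPV} A.~Callard, L.~Paviet Salomon, P.~Vanier. Computability of extender sets in multidimensional subshifts: asymptotic growths, dynamical constraints. arXiv:2401.07549.
\bibitem{DR} B.~Durand, A.~Romashchenko. The expressiveness of quasiperiodic and minimal shifts of finite type. \emph{Ergodic Theory Dynam. Systems} 41, 2021.
\bibitem{DRS} B.~Durand, A.~Romashchenko, A.~Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.} 78, 2012.
\bibitem{Gan} S.~Gangloff. Characterizing entropy dimensions of minimal multidimensional subshifts of finite type. \emph{Discrete Contin. Dyn. Syst.} 42, 2022.
\bibitem{GS} S.~Gangloff, M.~Sablik. A characterization of entropy dimensions of minimal $\Z^3$-SFT. arXiv:1712.03182, 2017.
\bibitem{GMZ1} B.~Greenfeld, C.~G.~Moreira, E.~Zelmanov. On the complexity of subshifts and infinite words. arXiv:2408.03403, 2024.
\bibitem{GMZ2} B.~Greenfeld, C.~G.~Moreira, E.~Zelmanov. Complexity and recurrence in infinite words and related structures. arXiv:2508.16840, 2025.
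\bibitem{HK} F.~Hahn, Y.~Katznelson. On the entropy of uniquely ergodic transformations. \emph{Trans. Amer. Math. Soc.} 126, 1967.
\bibitem{HM} M.~Hochman, T.~Meyerovitch. A characterization of the entropies of multidimensional shifts of finite type. \emph{Ann. of Math.} 171, 2010.
\bibitem{KS} J.~Kari, M.~Szabados. An algebraic geometric approach to Nivat's conjecture. arXiv:1605.05929, 2016.
\bibitem{Mey} T.~Meyerovitch. Growth-type invariants for $\Z^d$ subshifts of finite type and arithmetical classes of real numbers. \emph{Invent. Math.} 184, 2011.
\bibitem{QT} A.~Quas, P.~Trow. Subshifts of multi-dimensional shifts of finite type. \emph{Ergodic Theory Dynam. Systems} 20, 2000.
\bibitem{ZW} X.~Zheng, K.~Weihrauch. The arithmetical hierarchy of real numbers. \emph{Math. Log. Q.} 47, 2001.
\end{thebibliography}

\end{document}
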